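\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\X}{\bm{X}_n}
\newcommand{\be}{\bm{\beta}_n}
\newcommand{\bh}{\hat{\bm{\beta}}_n}
\newcommand{\bo}{\bm{\beta}_{0n}}
\newcommand{\ga}{\bm{\gamma}_n}
\newcommand{\dn}{\bm{d}_n}
\newcommand{\Z}{\bm{Z}_n}
\newcommand{\W}{\bm{W}_n}
\newcommand{\xxi}{(\X^T\X)^{-1}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title{A Short Proof of the Conditions for High-Dimensional\\
Posterior Consistency under $g$-Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the four theorems of \citet{SKG2015} on
sup-norm posterior consistency under $g$-priors, in which the number of
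regressors may be proportional to the sample size. One argument covers the
empirical Bayesian, hyper-$g$ and Zellner-Siow models. It uses just two bounds
on the shrinkage weight $1/(g+1)$, and in the hierarchical models both bounds
follow from the logarithmic derivative of the posterior density of that weight.
The argument also shows that the sufficient condition for the Zellner-Siow
prior is \emph{necessary}, which those authors left open.
\end{abstract}

\section{Introduction}

The $g$-prior of \citet{Zellner1986} reduces the choice of a prior covariance
matrix in linear regression to the choice of one number~$g$. That number may be
fixed in advance, estimated by maximum marginal likelihood \citep{GF2000}, or
given a prior of its own, such as the hyper-$g$-prior \citep{LPMCB2008} or the
prior of \citet{ZS1980}. In each case it is natural to ask whether the
posterior of the regression coefficients concentrates at their true value.

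\citet{SKG2015}, henceforth SKG, studied this question in the $\ell_\infty$
norm, with unknown error variance and with $p_n$ regressors, where
$p_n/n\to\alpha\in[0,1)$. They obtained a necessary and sufficient condition
for deterministic~$g$, and a second such condition for the empirical Bayesian
and hyper-$g$ models. They also proved that the second condition suffices under
the Zellner-Siow prior. We know of no other proof of these results. Earlier
work on estimation in growing dimension includes the normal approximations of
\citet{Ghosal1999} and \citet{Bontemps2011}. Other work on mixtures of
$g$-priors concerns model selection \citep{SC2011,MST2025}, or limits in which
the coefficients grow while $n$ stays fixed \citep{SHM2014}.

The proofs in SKG use twenty-one lemmas and a separate case analysis for each
model. Ours use four lemmas, and the saving has three sources. First, we write
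a posterior draw explicitly in terms of independent variables, so that
$\sigma^2$ never has to be truncated. Second, we express the condition of SKG
as a single limit, and show that it is necessary and sufficient whenever the
weight $s=1/(g+1)$ obeys one upper and one lower bound. Third, we obtain both
bounds by differentiating the posterior density of~$s$. No normalizing constant
has to be estimated, so the ratios of incomplete beta integrals, the beta tail
bounds and the uses of Stirling's formula all disappear.

Several ingredients are borrowed. The separation of the posterior into center
and spread, the reduction of consistency to a statement about $s$, and the
Borel-Cantelli treatment of the data all appear in SKG. The comparison in
Lemma~\ref{lem:max} is an elementary case of the one in \citet{Anderson1955}.
Integration by parts in the shrinkage weight, and conditions on the logarithmic
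derivative of a mixing density, are familiar from Bayes minimax estimation; see
\citet{Strawderman1971,Strawderman1973} and \citet{FSW1998}. The derivative of
a log-posterior is also used by \citet{FSH2019}, in a problem of variance
estimation. We prove everything that we need and invoke no result from these
papers.

Section~2 sets up the model and treats deterministic~$g$. Section~3 gives the
general criterion and applies it to the empirical Bayesian model. Sections~4
and~5 apply it to the hyper-$g$ and Zellner-Siow priors, and Section~6
concludes. Theorems~1--4 correspond to the theorems with the same numbers in
SKG. Theorem~\ref{thm:fixed} includes a small correction for $p_n\equiv1$, and
Theorem~\ref{thm:zs} includes the converse.

\section{Non-Hierarchical Model}

Let $\bm{Y}_n=\X\be+\bm{e}_n$, where $\X$ is a nonrandom $n\times p_n$ matrix.
The assumptions are those of SKG:
\begin{itemize}
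\item[(A1)] $\bm{e}_n\sim N_n(\bm{0},\sigma^2\bm{I}_n)$.
\item[(A2)] $p_n$ is nondecreasing, $1\le p_n<n$, and
$p_n/n\to\alpha\in[0,1)$.
\item[(A3)] All eigenvalues of $n\xxi$ lie in a fixed interval
$[\lmin,\lmax]\subset(0,\infty)$.
\end{itemize}
Given $g\ge0$, the prior is
\[
\be\mid\sigma^2\sim N_{p_n}\big(\ga,\,g\sigma^2\xxi\big),\qquad
\pi(\sigma^2)\propto(\sigma^2)^{-a/2}e^{-b/(2\sigma^2)},
\]
with fixed $a\in\mathbb{R}$ and $b\ge0$. This parametrization reproduces the
posterior formulas of SKG. Replacing $a$ by $a+2$ gives the usual
$\text{InverseGamma}(a/2,b/2)$ density, so both conventions are covered.

We write $P_0$ for the law of the data under true values $\bo$ and
$\sigma_0^2>0$. We write $P_M$ and $E_M$ for posterior probability and
expectation, suppressing the conditioning on the data. Throughout, $n$ is taken
sufficiently large.

\begin{defn}
The posterior is \emph{consistent} if, for each $\epsilon>0$, we have
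$P_M(\|\be-\bo\|_\infty>\epsilon)\to0$ with $P_0$-probability one.
\end{defn}

Let $\bh$ be the least squares estimator, and put
\begin{gather*}
\dn=\ga-\bo,\qquad m_n=\|\dn\|_\infty,\qquad D_n=\|\dn\|_2^2,\qquad
\nu_n=n+a-2,\qquad s=\frac1{g+1},\\
B_n=\|\bm{Y}_n-\X\bh\|_2^2+b,\qquad T_n=\|\X(\bh-\ga)\|_2^2,\qquad
Q_n=\|\X(\bh-\bo)\|_2^2.
\end{gather*}
We begin with two standard facts, one about Gaussian maxima and one about the
data.

\begin{lem}\label{lem:max}
Let $\Z\sim N_{p_n}(\bm{0},\xxi)$ and $r_n=\{\log(2p_n)/n\}^{1/2}$. Then
\begin{equation}\label{eq:tail}
P(\|\Z\|_\infty>t)\le2p_n\exp\{-nt^2/(2\lmax)\},\qquad t>0.
\end{equation}
For constants $\tau_n\ge0$, we have $\tau_n\|\Z\|_\infty\to0$ in probability if
and only if $\tau_nr_n\to0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Each coordinate has variance at most $\lmax/n$, so \eqref{eq:tail} is a union
bound. For $t=Mr_n$ with $M^2\ge2\lmax$, its right side is at most
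$2^{1-M^2/(2\lmax)}$. Thus $\|\Z\|_\infty/r_n$ is bounded in probability, which
proves the ``if'' part.

By (A3), $\Z$ has the law of $(\lmin/n)^{1/2}\bm{N}+\bm{Z}'$, where $\bm{N}$ is
a standard normal vector and $\bm{Z}'$ is independent of it. Let
$x^2=\log(2p_n)$ with $x>0$, and let $\phi$ be the standard normal density.
Then
\[
P(|N_1|>x)\ge2\phi(x+1)\ge2(2\pi)^{-1/2}e^{-x^2-1}\ge1/(8p_n).
\]
Among intervals of a given length, the one centered at zero has the largest
standard normal probability. Conditioning on $\bm{Z}'$ therefore gives
\[
P\big(\|\Z\|_\infty\le\lmin^{1/2}r_n\big)\le P(|N_1|\le x)^{p_n}\le e^{-1/8},
\]
which proves the ``only if'' part.
\end{proof}

\begin{lem}\label{lem:data}
With $P_0$-probability one, $B_n>0$ and $T_n>0$ for all $n$, and
\[
\|\bh-\bo\|_\infty\to0,\qquad B_n/n\to(1-\alpha)\sigma_0^2,\qquad
Q_n/n\to\alpha\sigma_0^2.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
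Under $P_0$, the vector $\bh-\bo$ has the law of $\sigma_0\Z$, while
$(B_n-b)/\sigma_0^2\sim\chi^2_{n-p_n}$ and $Q_n/\sigma_0^2\sim\chi^2_{p_n}$.
Positivity follows. For $k\le n$ we have
$E(\chi_k^2-k)^4=12k(k+4)\le60n^2$, and hence
$P(|\chi^2_k-k|>tn)\le60t^{-4}n^{-2}$. For fixed $t>0$, this bound and
\eqref{eq:tail} are summable in~$n$, so the Borel-Cantelli lemma gives the
three limits.
\end{proof}

\emph{From now on we fix a data sequence with the properties in
Lemma~\ref{lem:data}.} Convergence in probability refers to $P_M$, and for
vectors it refers to the $\ell_\infty$ norm. To prove each theorem, it is
enough to show that for every such sequence, $\be-\bo\to0$ in probability
exactly when the stated nonrandom condition holds. The triangle inequality and
(A3) give the only facts about $T_n$ that we need:
\begin{equation}\label{eq:TD}
D_n\le2\lmax\,\frac{T_n+Q_n}{n},\qquad
\frac{T_n}{n}\le\frac{2D_n}{\lmin}+\frac{2Q_n}{n}.
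\end{equation}

Next we compute the posterior. For $g>0$ and $\bm{\mu}_n=s\ga+(1-s)\bh$,
\[
\|\X(\be-\bh)\|_2^2+\frac{\|\X(\be-\ga)\|_2^2}{g}
=\frac{\|\X(\be-\bm{\mu}_n)\|_2^2}{1-s}+sT_n .
\]
So, given $g$, $\sigma^2$ and the data, $\be$ is normal with mean $\bm{\mu}_n$
and covariance $(1-s)\sigma^2\xxi$. Integrating $\be$ out of the product of
likelihood and prior leaves a constant multiple of
$s^{p_n/2}(\sigma^2)^{-\nu_n/2-1}\exp\{-(B_n+sT_n)/(2\sigma^2)\}$. Hence
$(B_n+sT_n)/\sigma^2\sim\chi^2_{\nu_n}$ given $g$ and the data, and the
marginal likelihood is proportional to
\begin{equation}\label{eq:lik}
L_n(s)=s^{p_n/2}(B_n+sT_n)^{-\nu_n/2},\qquad0<s\le1.
\end{equation}
These conclusions also hold for $g=0$, where $\be=\ga$. Therefore, whether $s$
is fixed, estimated or random, a posterior draw can be generated as
\begin{equation}\label{eq:rep}
\begin{gathered}
\be-\bo=s\dn+\W+(1-s)(\bh-\bo),\\
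\W=\tau_n\,(n/V_n)^{1/2}\,\Z,\qquad\tau_n^2=(1-s)(B_n+sT_n)/n,
\end{gathered}
\end{equation}
where $s$, $V_n\sim\chi^2_{\nu_n}$ and $\Z$ are independent. Note that
$n/V_n\to1$ in probability. Since $\|\bh-\bo\|_\infty\to0$, consistency amounts
to
\begin{equation}\label{eq:goal}
s\dn+\W\to0\quad\text{in probability.}
\end{equation}

\begin{thm}\label{thm:fixed}
Let $g=g_n\ge0$ be deterministic. The posterior is consistent if and only if
\[
\frac{m_n}{g_n+1}\to0\qquad\text{and}\qquad
\frac{g_n}{(g_n+1)^2}\,\frac{\log(2p_n)}{n}\,D_n\to0.
\]
\end{thm}

This theorem and all later results are proved in the Appendix.

\subsection{Interpretations and Implications}

The two conditions say that the two terms in \eqref{eq:goal} vanish separately.
SKG state the second with $\log p_n$ in place of $\log(2p_n)$. These factors
are within a factor of two when $p_n\ge2$, so by (A2) the statements are
equivalent unless $p_n\equiv1$.

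In that case $\log p_n=0$, and the change is needed. Take $\X$ to be a column
of ones, with $\dn=n^2$ and $g_n=n^3-1$. Then $m_n/(g_n+1)=1/n$, but the second
expression in Theorem~\ref{thm:fixed} tends to $\log2$, so the posterior is
inconsistent.

\section{Empirical Bayesian Model}

The remaining three models are all governed by the condition
\begin{equation}\label{eq:C}
\frac{\alpha\,m_n}{1+D_n}\to0.\tag{C}
\end{equation}
This is the condition of SKG, which requires that $\alpha=0$ or that no
subsequence have both $D_n\to A\in(0,\infty)$ and $m_n\nrightarrow0$. Indeed,
if $\alpha>0$, any such subsequence violates \eqref{eq:C}. Conversely, if
\eqref{eq:C} fails, then $\alpha>0$ and $m_n\ge\epsilon(1+D_n)$ along a
subsequence, for some $\epsilon>0$. Since $m_n^2\le D_n$, along that
subsequence
\begin{equation}\label{eq:bad}
m_n\ge\epsilon\qquad\text{and}\qquad\epsilon^2\le D_n\le\epsilon^{-2},
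\end{equation}
and $D_n$ has a finite positive limit along a further subsequence.

The next lemma identifies what has to be known about $s$.

\begin{lem}\label{lem:crit}
Suppose that the posterior laws of $s$, which may be degenerate, have the
following two properties.
\begin{itemize}
\item[\upshape(a)] $\limsup_n E_M(s)\,T_n/n\le\alpha\sigma_0^2$.
\item[\upshape(b)] If $\alpha>0$, then for each subsequence on which $T_n/n$ is
bounded, there is a $\delta>0$ such that $P_M(s\ge\delta)\ge1/2$ eventually
along that subsequence.
\end{itemize}
Then \eqref{eq:goal} holds if and only if \eqref{eq:C} does.
\end{lem}

The empirical Bayesian model substitutes for $s$ the maximizer of
\eqref{eq:lik}. The derivative $L_n'(s)$ has the sign of
$p_nB_n-(\nu_n-p_n)sT_n$, so the maximizer and the corresponding value of $g$
are
\begin{equation}\label{eq:eb}
\hat s_n=\min\left\{1,\frac{p_nB_n}{(\nu_n-p_n)T_n}\right\},\qquad
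\hat g_n^{\mathrm{EB}}=\max\left\{0,\frac{(\nu_n-p_n)T_n}{p_nB_n}-1\right\}.
\end{equation}

\begin{thm}\label{thm:eb}
With $g=\hat g_n^{\mathrm{EB}}$, the posterior is consistent if and only if
\eqref{eq:C} holds.
\end{thm}

\subsection{Interpretations and Implications}

Property (a) says that a prior mean far from the data receives little weight.
It makes the spread $\W$ negligible for every sequence $\bo$, leaving only the
bias $s\dn$. Property (b) says that when $\alpha>0$, a prior mean at bounded
Euclidean distance from the truth keeps a positive weight. A persistent error
in one of its coordinates then passes into the posterior.

\section{Hyper-$g$-Prior Hierarchical Model}

Now give $g$ a possibly improper prior density $\pi_n$. The prior density of
$s$ is then $\rho_n(s)=s^{-2}\pi_n(s^{-1}-1)$ on $(0,1)$, and its posterior
density is $f_n\propto L_n\rho_n$. Writing $h_n(s)=s\rho_n'(s)/\rho_n(s)$, we
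obtain from \eqref{eq:lik} that
\begin{equation}\label{eq:score}
\frac{sf_n'(s)}{f_n(s)}
=\frac{p_n}{2}-\frac{\nu_n}{2}\,\frac{sT_n}{B_n+sT_n}+h_n(s).
\end{equation}
An upper bound on $h_n$ yields property (a), and a lower bound yields
property~(b).

\begin{lem}\label{lem:hier}
Suppose there is a constant $K>0$ such that, for all large $n$, the posterior
is proper, $\rho_n$ is positive and continuously differentiable on $(0,1)$, and
\[
h_n(s)\le K\quad(0<s<1),\qquad h_n(s)\ge-K(1+ns)\quad(0<s\le1/2).
\]
Then properties {\upshape(a)} and {\upshape(b)} of Lemma~\ref{lem:crit} hold.
\end{lem}

The hyper-$g$-prior is $\pi_n(g)\propto(g+1)^{-c/2}$, with $c\in\mathbb{R}$
fixed. Here $L_n(s)\rho_n(s)$ is of order $s^{(p_n+c)/2-2}$ near zero, so the
posterior exists exactly when $p_n+c>2$. This is automatic if $c>1$, and holds
eventually if $p_n\to\infty$. It must hold for large $n$ if consistency is to
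have a meaning, and we take it as part of the definition of the model.

\begin{thm}\label{thm:hyper}
Under the hyper-$g$-prior, the posterior is consistent if and only if
\eqref{eq:C} holds.
\end{thm}

\subsection{Interpretations and Implications}

A bounded $h_n$ has the same effect on \eqref{eq:score} as a bounded change
in~$p_n$. This explains why $c$ does not enter the condition, and why the
condition agrees with the empirical Bayesian one. Other priors can be checked
in the same way. For the hyper-$g/n$ prior $\pi_n(g)\propto(1+g/n)^{-c/2}$,
$c>2$, of \citet{LPMCB2008}, we have
$\rho_n(s)\propto s^{c/2-2}\{1+(n-1)s\}^{-c/2}$. Thus $-2\le h_n\le c/2-2$, and
\eqref{eq:C} is again necessary and sufficient.

\section{Zellner-Siow Hierarchical Model}

The Zellner-Siow hyperprior is $\pi_n(g)\propto g^{-3/2}e^{-n/(2g)}$, so that
\begin{equation}\label{eq:zs}
\rho_n(s)\propto s^{-1/2}(1-s)^{-3/2}\exp\left\{-\frac{ns}{2(1-s)}\right\}.
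\end{equation}
The function $h_n$ is now unbounded, but it still meets the requirements of
Lemma~\ref{lem:hier}.

\begin{thm}\label{thm:zs}
Under the Zellner-Siow hyperprior, the posterior is consistent if and only if
\eqref{eq:C} holds.
\end{thm}

\subsection{Interpretations and Implications}

The ``only if'' part answers the question raised in Section~5 of SKG. For
example, the posterior is inconsistent when $\alpha>0$, $\ga=\bm{0}$ and
$\bo=(1,0,\ldots,0)^T$. By Theorem~\ref{thm:fixed}, the choice $g_n=n$ is
consistent in this example, and the Zellner-Siow prior also places $g$ at
order~$n$. The difference is made by the likelihood. Its factor $s^{p_n/2}$ has
logarithmic slope about $\alpha n/(2s)$, whereas the exponential factor in
\eqref{eq:zs} has logarithmic slope about $-n/2$ near zero. The former
dominates on an interval whose length does not shrink with~$n$.

\section{Summary}

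All four theorems follow from the representation \eqref{eq:rep}. For
deterministic $g$, one only needs the order of a Gaussian maximum. When $g$ is
learned from the data, an upper bound on $s$ makes \eqref{eq:C} sufficient, and
a lower bound then makes it necessary. The bounds are immediate for the
empirical Bayes estimate, and for hyperpriors they come from the single
identity \eqref{eq:score}. In particular, the empirical Bayesian, hyper-$g$ and
Zellner-Siow posteriors are consistent at exactly the same sequences of true
parameters.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Here $s=1/(g_n+1)$ and $\tau_n$ are constants under $P_M$. By the symmetry of
$\Z$, the vectors $s\dn+\W$ and $s\dn-\W$ have the same law. Taking their sum
and difference shows that \eqref{eq:goal} holds if and only if $sm_n\to0$ and
$\W\to0$ in probability. By Lemma~\ref{lem:max} and $n/V_n\to1$, the latter is
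equivalent to
\[
\tau_n^2r_n^2=(1-s)\,r_n^2\,\frac{B_n}{n}+s(1-s)\,r_n^2\,\frac{T_n}{n}\to0.
\]
Now $r_n\to0$, while $B_n/n$ and $Q_n/n$ are bounded. So the first term tends
to zero, and by \eqref{eq:TD} the second does so if and only if
$s(1-s)r_n^2D_n\to0$. Finally, $s(1-s)=g_n/(g_n+1)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
By (a), $E_M(\tau_n^2)\le B_n/n+E_M(s)T_n/n$ is bounded, so $\tau_n$ is bounded
in probability. Since $\Z\to0$ in probability by \eqref{eq:tail}, the same is
true of $\W$. Thus \eqref{eq:goal} holds if and only if $sm_n\to0$ in
probability.

Suppose that \eqref{eq:C} holds. From \eqref{eq:TD}, $s\le1$, (a) and
Lemma~\ref{lem:data},
\[
\limsup_nE_M(s)D_n\le2\lmax\limsup_n\frac{E_M(s)T_n+Q_n}{n}
\le4\lmax\alpha\sigma_0^2 .
\]
If $\alpha=0$, then $E_M(s^2m_n^2)\le E_M(s)D_n\to0$. If $\alpha>0$, then
$E_M(s)(1+D_n)$ is bounded and $m_n/(1+D_n)\to0$, so $E_M(sm_n)\to0$. In both
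cases $sm_n\to0$ in probability.

Suppose that \eqref{eq:C} fails. Then $\alpha>0$, and \eqref{eq:bad} holds
along a subsequence. There $T_n/n$ is bounded by \eqref{eq:TD}, so (b) gives
$P_M(sm_n\ge\delta\epsilon)\ge1/2$ for infinitely many~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eb}]
By \eqref{eq:eb} and Lemma~\ref{lem:data},
\[
\hat s_n=\min\left\{1,\frac{\kappa_n}{T_n/n}\right\},\qquad\text{where}\quad
\kappa_n=\frac{p_n}{n}\,\frac{B_n}{\nu_n-p_n}\to\alpha\sigma_0^2 .
\]
Hence $\hat s_nT_n/n\le\kappa_n$, which gives (a). If $\alpha>0$, then
$\hat s_n$ is bounded away from zero wherever $T_n/n$ is bounded, which gives
(b). Apply Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hier}]
We drop the subscript $n$. For (a), let $F(s)=s(B+sT)f(s)\ge0$. By
\eqref{eq:score} and $h\le K$,
\begin{align*}
F'(s)&=\left\{B+2sT+(B+sT)\frac{sf'(s)}{f(s)}\right\}f(s)\\
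&\le\tfrac12\big\{(p+2K+2)B-(\nu-p-2K-4)\,sT\big\}f(s).
\end{align*}
The integral of the last expression over $[u,v]\subset(0,1)$ is therefore at
least $F(v)-F(u)\ge-F(u)$. Since $f$ is integrable, $uf(u)\to0$ along some
sequence $u\downarrow0$, and then $F(u)\to0$ as well. Letting $v\uparrow1$, and
$u\downarrow0$ along this sequence, gives
$(\nu-p-2K-4)E_M(s)T\le(p+2K+2)B$. Hence, for large $n$,
\[
\frac{E_M(s)\,T}{n}\le\frac{p+2K+2}{n}\cdot\frac{B}{\nu-p-2K-4}
\to\alpha\sigma_0^2 .
\]

For (b), let $\alpha>0$ and take a subsequence on which $T/n$ is bounded. By
Lemma~\ref{lem:data}, $K+\nu T/(2nB)$ is bounded along it, say by $M$. For
$0<s\le1/2$ and large $n$ in the subsequence, \eqref{eq:score} and the lower
bound on $h$ give
\[
\frac{sf'(s)}{f(s)}\ge\frac p2-K-Mns\ge n\left(\frac\alpha4-Ms\right).
\]
So $f$ is nondecreasing on $(0,2\delta]$, where
$2\delta=\min\{1/2,\alpha/(4M)\}$. It follows that
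$P_M(s<\delta)\le P_M(\delta\le s\le2\delta)$, and therefore
$P_M(s\ge\delta)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Here $\rho_n(s)\propto s^{c/2-2}$, so $h_n$ is the constant $c/2-2$. Apply
Lemmas~\ref{lem:hier} and~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zs}]
The posterior is proper because the hyperprior is proper and $L_n$ is bounded.
By \eqref{eq:zs},
\[
h_n(s)=-\frac12+\frac{3s}{2(1-s)}-\frac{ns}{2(1-s)^2}.
\]
This is negative on $(0,1)$ when $n\ge3$, and it is at least $-1/2-2ns$ when
$s\le1/2$. Apply Lemma~\ref{lem:hier} with $K=2$, and then
Lemma~\ref{lem:crit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(1955)]{Anderson1955}
Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a
symmetric convex set and some probability inequalities.
\emph{Proceedings of the American Mathematical Society}, 6, 170--176.

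\bibitem[Bontemps(2011)]{Bontemps2011}
Bontemps, D. (2011). Bernstein--von Mises theorems for Gaussian regression with
increasing number of regressors. \emph{Annals of Statistics}, 39, 2557--2584.

\bibitem[Finocchio and Schmidt-Hieber(2019)]{FSH2019}
Finocchio, G. and Schmidt-Hieber, J. (2019). Bayesian variance estimation in
the Gaussian sequence model with partial information on the means.
arXiv:1904.04525.

\bibitem[Fourdrinier et~al.(1998)]{FSW1998}
Fourdrinier, D., Strawderman, W.~E., and Wells, M.~T. (1998). On the
construction of Bayes minimax estimators. \emph{Annals of Statistics}, 26,
660--671.

\bibitem[George and Foster(2000)]{GF2000}
George, E.~I. and Foster, D.~P. (2000). Calibration and empirical Bayes
variable selection. \emph{Biometrika}, 87, 731--747.

\bibitem[Ghosal(1999)]{Ghosal1999}
Ghosal, S. (1999). Asymptotic normality of posterior distributions in
high-dimensional linear models. \emph{Bernoulli}, 5, 315--331.

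\bibitem[Liang et~al.(2008)]{LPMCB2008}
Liang, F., Paulo, R., Molina, G., Clyde, M.~A., and Berger, J.~O. (2008).
Mixtures of $g$ priors for Bayesian variable selection.
\emph{Journal of the American Statistical Association}, 103, 410--423.

\bibitem[Moreno et~al.(2025)]{MST2025}
Moreno, E., Serrano-P\'erez, J.~J., and Torres-Ruiz, F. (2025). Consistency of
Bayes factors for linear models. arXiv:2505.11705.

\bibitem[Shang and Clayton(2011)]{SC2011}
Shang, Z. and Clayton, M.~K. (2011). Consistency of Bayesian linear model
selection with a growing number of parameters. arXiv:1102.0826.

\bibitem[Som et~al.(2014)]{SHM2014}
Som, A., Hans, C.~M., and MacEachern, S.~N. (2014). Block hyper-$g$ priors in
Bayesian regression. arXiv:1406.6419.

\bibitem[Sparks et~al.(2015)]{SKG2015}
Sparks, D.~K., Khare, K., and Ghosh, M. (2015). Necessary and sufficient
conditions for high-dimensional posterior consistency under $g$-priors.
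\emph{Bayesian Analysis}, 10, 627--664. arXiv:1509.01060.

\bibitem[Strawderman(1971)]{Strawderman1971}
Strawderman, W.~E. (1971). Proper Bayes minimax estimators of the multivariate
normal mean. \emph{Annals of Mathematical Statistics}, 42, 385--388.

\bibitem[Strawderman(1973)]{Strawderman1973}
Strawderman, W.~E. (1973). Proper Bayes minimax estimators of the multivariate
normal mean vector for the case of common unknown variances.
\emph{Annals of Statistics}, 1, 1189--1194.

\bibitem[Zellner(1986)]{Zellner1986}
Zellner, A. (1986). On assessing prior distributions and Bayesian regression
analysis with $g$-prior distributions. In Goel, P.~K. and Zellner, A. (eds.),
\emph{Bayesian Inference and Decision Techniques}, 233--243. North-Holland.

\bibitem[Zellner and Siow(1980)]{ZS1980}
Zellner, A. and Siow, A. (1980). Posterior odds ratios for selected regression
hypotheses. In Bernardo, J.~M., et~al. (eds.), \emph{Bayesian Statistics},
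585--603. Valencia University Press.

\end{thebibliography}

\end{document}
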